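\documentclass[12pt]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\Nb}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Angles of incidence and ergodic averages]{Angles of incidence and ergodic averages for irrational polygonal billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an invariant measure of the billiard in any simple polygon is absolutely continuous as soon as its angles of incidence have densities in $H^{1/2}$. In every irrational triangle, the Liouville measure is therefore the only such measure. We also bound the deviation of ergodic averages along every orbit by a power of the discrepancy of its angles. In an irrational triangle, the angles on a single side decide whether an orbit is uniformly distributed.
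\end{abstract}
\maketitle

\section{Introduction and Main Results}\label{intro}

S.~Kerckhoff, H.~Masur and J.~Smillie \cite{KMS} proved that the billiard in a rational polygon is uniquely ergodic in almost every direction. Consequently, an invariant measure is absolutely continuous whenever its distribution of \emph{directions} is. This formulation makes sense for irrational polygons too. In this paper we prove it for all simple polygons, under a regularity assumption on the distribution of directions, and we prove a related deviation bound which holds for every orbit.

For rational polygons, J.~Athreya and G.~Forni \cite{AF} obtained a power-law bound on the deviation of ergodic averages in almost every direction, uniformly in the starting point. Their argument has two parts: a spectral gap controls the homology class of an orbit, and the homology class controls the ergodic integrals. Both parts rely on the recurrence of Teichm\"uller geodesics, which is not available when the angles of the table are irrational.

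Ergodicity of the Liouville measure is known for a dense $G_\delta$ set of polygons \cite{KMS} and for the explicit examples of Ya.~Vorobets \cite{V}. It was recently proved for every triangle with an irrational angle \cite{O}, within the analytic framework of G.~Forni and N.~Moll \cite{FM}. These theorems say nothing about singular measures or about a given orbit. In that direction, X.~Han \cite{H} has shown that in an ergodic planar billiard the Liouville measure is the only invariant measure whose distribution of \emph{positions} is exactly uniform. Our hypotheses concern the directions instead, and our main theorem does not prescribe their distribution. The qualitative ancestor of our deviation bound is A.~Katok's theorem \cite{K} that the invariant measures of a minimal flow on a compact surface are determined by their flux classes.

\subsection{Chords and angle laws}
Let $P\subset\R^2$ be a closed simple polygon, not necessarily convex. Let $e_1,\dots,e_k$ be its open sides in counterclockwise order, starting from a vertex $p_0$. Let $\theta_i\in\Sone=\R/2\pi\Z$ be the direction of $e_i$, and let $\sigma_i(\theta)=2\theta_i-\theta$.

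A \emph{chord} is an oriented segment $c$ with endpoints on the open sides and all its other points in the interior of $P$. We write $\alpha(c)$ for its initial point, $\omega(c)$ for its final point and $\theta(c)$ for its direction. The space $\Ch$ of chords is an open subset of $\partial P\times\Sone$, with coordinates $(\alpha,\theta)$. The billiard map $F$ sends a chord to the next one. An \emph{invariant measure} is a Borel probability measure $\mu$ on $\Ch$ such that all iterates $F^n$, $n\in\Z$, are defined almost everywhere and $F_*\mu=\mu$. The Liouville measure $m$ is given over $e_i$ by
$$
dm=\frac{\sin(\theta-\theta_i)}{2|\partial P|}\,ds\,d\theta\,,\qquad \theta_i<\theta<\theta_i+\pi\,,
$$
where $s$ is arc length from $p_0$. We denote by $\varphi_t$ the billiard flow and by $\lambda$ the normalized volume on $P\times\Sone$.

The \emph{angle laws} of a measure $\mu$ on $\Ch$ are the $k$ measures on $\Sone$ defined by
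$$
\beta_i^\mu(I)=\mu\{c:\ \alpha(c)\in e_i,\ \theta(c)\in I\}\,.
$$
They record which side is hit and at which angle, but not where. Those of $m$ are multiples of the classical \emph{cosine law}.

\subsection{Main Theorem}

\begin{theorem}\label{main}
Let $P$ be any simple polygon and let $\mu$ be an invariant measure whose angle laws have densities in $H^{1/2}(\Sone)$. Then $\mu$ is absolutely continuous with respect to $m$. Hence $\mu=m$ if the billiard flow in $P$ is ergodic, in particular if $P$ is a triangle with an angle outside $\pi\Q$.
\end{theorem}

The hypothesis holds, for instance, if the densities are H\"older continuous on $\Sone$ with exponent larger than $1/2$. Periodic orbits show that some hypothesis is needed. The last assertion uses the ergodicity theorem of \cite{O} quoted above; the absolute continuity does not.

Given an orbit $c_n=F^nc_0$, let
$$
\mu_N=\frac1N\sum_{n=0}^{N-1}\delta_{c_n}\,.
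$$
An infinite orbit is \emph{uniformly distributed} if $\mu_N\to m$ weakly on $\Ch$. In that case its time averages under the flow converge to $\lambda$.

\begin{corollary}\label{orbits}
Suppose that the billiard flow in $P$ is ergodic. If the angle laws of $\mu_N$ converge weakly to measures with densities in $H^{1/2}(\Sone)$, then the orbit is uniformly distributed.
\end{corollary}

Our second result is quantitative. Define the \emph{angular discrepancy} of the orbit by
$$
D_{N,i}=\sup_{I}\,\bigl|\beta_i^{\mu_N}(I)-\beta_i^m(I)\bigr|\,,\qquad D_N=\max_i D_{N,i}\,,
$$
where $I$ runs over all arcs of $\Sone$. Note that $1/N\le D_N\le1$. Let $\Vert f\Vert_{\rm Lip}$ be the sum of the supremum norm and the Lipschitz constant of $f$.

\begin{theorem}\label{maindev}
For every simple polygon $P$ there is a constant $K_P$ with the following property. Let $c_0,\dots,c_{N-1}$ be any orbit segment, with initial vector $v$ and total length $T$. Then, for every Lipschitz function $f$ on $P\times\Sone$,
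$$
\left|\int_0^T f(\varphi_tv)\,dt-T\int f\,d\lambda\right|
\le K_P\,\Vert f\Vert_{\rm Lip}\,N\,D_N^{1/4}\log\frac{e}{D_N}\,.
$$
\end{theorem}

Thus a power law for the angles of an orbit implies a power law for all its Lipschitz ergodic averages. No ergodic or Diophantine assumption is made, and no orbit is excluded.

\subsection{Triangular Billiards}
In an irrational triangle it is enough to watch one side.

\begin{theorem}\label{maintri}
Let $P$ be a triangle, and suppose that the angle $\gamma$ opposite to $e_1$ is not in $\pi\Q$.
\begin{enumerate}
\item An infinite orbit is uniformly distributed if and only if the directions in which it leaves $e_1$ are asymptotically distributed according to $\frac12\sin(\theta-\theta_1)\,d\theta$ on $(\theta_1,\theta_1+\pi)$.
\item If $\inf_{j\ge1}j^{\tau}|\sin j\gamma|>0$ for some $\tau\ge1$, then $D_N\le K_{P,\tau}\,D_{N,1}^{1/(2+\tau)}$ for every orbit segment.
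\end{enumerate}
\end{theorem}

For example, two elastic point masses $m_1,m_2$ on a segment give the billiard in a right triangle with angle $\arctan\sqrt{m_1/m_2}$. If this angle is irrational, a trajectory is uniformly distributed exactly when the pairs of velocities observed at collisions with one wall follow the equilibrium law.

These results fall short of a full extension of \cite{KMS} and \cite{AF} in two respects. We do not know whether $H^{1/2}$ can be replaced by $L^1$ in Theorem~\ref{main}. We also do not prove a power law for $D_N$ in any irrational polygon: Theorem~\ref{maindev} reduces the deviation problem to that question.

\medskip
The paper is organized as follows. In section~\ref{dict} we interpret the angle laws as periods. In section~\ref{bilinear} we prove an analogue of Riemann's bilinear relations, which computes from the periods the angles at which orbits cross. In section~\ref{strips} we estimate the width of long strips without vertices. Section~\ref{proofs} contains the proofs of the theorems. Unless stated otherwise, the constants in $\lesssim$ and $O(\cdot)$ depend only on $P$.

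\section{A Dictionary}\label{dict}

\subsection{The double}
Let $M$ be the flat sphere obtained by gluing two copies $P^+$ and $P^-$ of $P$ along their sides, oriented like $P^+$. Let $\Sigma\subset M$ be the set of vertices. The billiard flow lifts to the geodesic flow on $M\setminus\Sigma$, which changes copy at each collision. We keep the notation $\varphi_t$ and $\lambda$ for the lifted flow and measure. Fix $\delta_0\in(0,1/4)$ such that the $\delta_0$-ball about each vertex is a cone which meets only the two adjacent sides.

There is an integer $n_0$ such that a trajectory of length $1$ has at most $n_0$ collisions. Indeed, unfolding bounds the number of consecutive collisions in a corner, and away from the vertices distinct sides are at positive distance from each other.

For a chord $c$, let $\int_cf$ be the integral of $f(\cdot,\theta(c))$ along $c$. A measure $\mu$ on $\Ch$ defines a measure $\tilde\mu$ on $P\times\Sone$ by
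$$
\int f\,d\tilde\mu=\int\Bigl(\int_cf\Bigr)\,d\mu(c)\,.
$$
It determines $\mu$, and $\tilde m$ is a multiple of $\lambda$. Moreover $\tilde\mu\ll\lambda$ if and only if $\mu\ll m$.

\subsection{Periods}
Every chord $c$ cuts $P$ into two components. Let $L_c$ be the indicator function of the left one. We identify boundary points with their coordinate $s$. If $s$ is not an endpoint of $c$, then
\begin{equation}\label{eq:L}
L_c(s)-L_c(p_0)=\one[\omega(c)<s]-\one[\alpha(c)<s]\,.
\end{equation}
The \emph{boundary} of $\mu$ is the signed measure
$$
\partial\mu=(\alpha,\theta)_*\mu-(\omega,\theta)_*\mu\quad\text{on }\partial P\times\Sone\,.
$$
If $\mu$ is invariant, the restriction of $\partial\mu$ to $e_i\times\Sone$ changes sign under $\sigma_i$. Its projection to $\Sone$ is
$$
A_i^\mu=\beta_i^\mu-(\sigma_i)_*\beta_i^\mu\,,
$$
and $\sum_iA_i^\mu=0$. The measures $A_i^\mu$ play the role of the periods of a closed $1$-form. We define $A_i^{\mu_N}$ by the same formula. Then $\sum_iA_i^{\mu_N}$ has total variation at most $2/N$.

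\subsection{Limits of orbits}
Since $F$ is discontinuous, limits of empirical measures require some care.

\begin{lemma}\label{lm:tight}
Suppose that the angle laws of $\mu_N$ converge to non-atomic measures along a sequence $N\to\infty$. Then this sequence is tight on $\Ch$, and each of its limit points is an invariant measure.
\end{lemma}

\begin{proof}
The set $\Ch_\delta$ of chords at distance at least $\delta$ from all vertices is compact. Call an index $n$ \emph{bad} if $c_n\notin\Ch_\delta$. Fix an integer $q>n_0+1$.

Suppose that $n$ is bad and that some $n'\in(n+n_0+1,n+q]$ is bad. Between the two close approaches the orbit has length at least $1$ and at most $q$ collisions. By unfolding, for small $\delta$ the direction $\theta(c_n)$ is within $O(\delta)$ of a finite set which depends only on $q$. The limit laws have no atoms, so the upper frequency of these indices tends to $0$ with $\delta$. Among any $q$ consecutive integers there are at most $n_0+2$ other bad indices. As $q$ is arbitrary, the sequence is tight.

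The empirical measures of the pairs $(c_n,c_{n+1})$ are then tight as well. They are carried by the graph of $F$, which is closed in $\Ch\times\Ch$, and every limit point has equal marginals. This proves invariance.
\end{proof}

\section{Bilinear Relations}\label{bilinear}

In this section $\mu$ is an invariant measure whose angle laws have densities $b_i\in L^2(\Sone)$. Let $a_i=b_i-b_i\circ\sigma_i$ be the density of $A_i^\mu$, and let $b=\sum_ib_i$. For two chords put
$$
\phi(c,c')=\theta(c')-\theta(c)\in(-\pi,\pi]\,.
$$

\subsection{Crossing angles}
The sign of a crossing of two oriented segments is determined by the angle between them. Once the angle is fixed, the geometric intersection number of $\mu$ with itself (compare \cite{B}) is therefore an algebraic one, and it depends only on the periods.

\begin{lemma}\label{lm:bilinear}
Restrict $\mu\times\mu$ to the pairs of chords which cross. The image of this measure under $\phi$ is symmetric, and on $(0,\pi)$ it has density
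\begin{equation}\label{eq:kappa}
\kappa(\phi)=\frac12\sum_{i<j}\int_{\Sone}a_i(\theta)\bigl[a_j(\theta+\phi)-a_j(\theta-\phi)\bigr]\,d\theta\,.
\end{equation}
In particular $\kappa(\phi)\lesssim\phi\sum_i\Vert b_i\Vert_{H^{1/2}}^2$.
\end{lemma}

\begin{proof}
The law of $\alpha$ has no atoms. Indeed, by Poincar\'e recurrence almost every chord issuing from a point $x$ has an orbit which returns to $x$. By unfolding there are only countably many such directions, and they form a $\mu$-null set. Hence almost every pair $(c,c')$ has four distinct endpoints $\alpha,\omega,\alpha',\omega'$ and is not parallel.

For such a pair, $L_c(\omega')-L_c(\alpha')$ equals $\operatorname{sgn}\phi$ if the chords cross and $0$ otherwise. By \eqref{eq:L} it also equals
$$
\tfrac12\bigl[\operatorname{sgn}(\alpha'-\alpha)-\operatorname{sgn}(\alpha'-\omega)-\operatorname{sgn}(\omega'-\alpha)+\operatorname{sgn}(\omega'-\omega)\bigr]\,.
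$$
Therefore, for every odd continuous function $g$ on $\Sone$,
$$
\iint_{\rm cross}g(\phi)\operatorname{sgn}\phi\;d\mu\,d\mu
=\frac12\iint\operatorname{sgn}(s'-s)\,g(\theta'-\theta)\,d\partial\mu(s,\theta)\,d\partial\mu(s',\theta')\,.
$$
Consider the part of the right side where $s$ and $s'$ lie on the same side $e_i$, and apply $\sigma_i$ to both $\theta$ and $\theta'$. The two measures change sign, and so does $g(\theta'-\theta)$. This part is thus equal to its opposite, and it vanishes. On two distinct sides $\operatorname{sgn}(s'-s)$ is constant. So the right side equals
$$
\sum_{i<j}\iint g(\theta'-\theta)\,a_i(\theta)a_j(\theta')\,d\theta\,d\theta'=2\int_0^\pi g(\phi)\kappa(\phi)\,d\phi\,.
$$
The image measure is symmetric because $c$ and $c'$ can be exchanged, and \eqref{eq:kappa} follows. The operator $a\mapsto a(\cdot+\phi)-a(\cdot-\phi)$ multiplies the $n$-th Fourier coefficient by a number of modulus $2|\sin n\phi|\le2|n|\phi$. This gives the last assertion.
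\end{proof}

\subsection{Nearly parallel chords}
Two chords can be close without crossing, and Lemma~\ref{lm:bilinear} does not see such pairs. We control them by the linear divergence of orbits.

Fix an open set $U$ with closure in the interior of $P$, and numbers $0<\epsilon<K$. Let $\Nb_\delta$ be the set of pairs $(c,c')$ such that $\epsilon\delta\le|\phi(c,c')|\le K\delta$ and some point of $U$ is within $\delta$ of both chords.

\begin{lemma}\label{lm:parallel}
We have $(\mu\times\mu)(\Nb_\delta)=o(\delta)$ as $\delta\to0$.
\end{lemma}

\begin{proof}
Let $\Nb_\delta(c)$ be the section of $\Nb_\delta$ over $c$, and let $q_\delta(c)=\mu(\Nb_\delta(c))/\delta$. If $b^*$ is the Hardy--Littlewood maximal function of $b$, then
$$
q_\delta(c)\le Q(c):=2Kb^*(\theta(c))\,,\qquad \int Q\,d\mu=2K\int b\,b^*\,d\theta<\infty\,.
$$
Fix an integer $n$ and a chord $c$ with an infinite orbit. As $\delta\to0$, the set $\Nb_\delta(F^lc)$ is eventually contained in any neighborhood of $F^lc$. Hence, for small $\delta$ and $0\le l<n$, every $c'\in F^{-l}\Nb_\delta(F^lc)$ hits the same sides as $c$ up to time $l$. In particular $\epsilon\delta\le|\phi(c,c')|\le K\delta$.

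Unfold along the orbit of $c$. The two orbits become lines, and the $l$-th chord of the first line contains a point within $2\delta$ of the second. All such points lie in a segment of length at most $8/\epsilon$. Thus a given $c'$ belongs to $F^{-l}\Nb_\delta(F^lc)$ for at most $J$ values of $l$, where $J$ depends only on $P$ and $\epsilon$. By invariance of $\mu$,
$$
\limsup_{\delta\to0}\sum_{l=0}^{n-1}q_\delta(F^lc)\le J\,Q(c)\,.
$$
The sums are dominated by the integrable function $\sum_{l<n}Q\circ F^l$. Fatou's lemma and invariance give
$$
n\,\limsup_{\delta\to0}\int q_\delta\,d\mu\le J\int Q\,d\mu\,.
$$
Since $n$ is arbitrary, the lemma follows.
\end{proof}

\section{Strips without Vertices}\label{strips}

Almost every billiard trajectory comes arbitrarily close to a vertex \cite{BKM}, and so does every non-periodic one \cite{GKT}. We need a rate in the first statement.

\subsection{An energy inequality}
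Let $n_\theta=(-\sin\theta,\cos\theta)$. Let $X$ and $Y$ be the derivatives on $P\times\Sone$ in the directions $(\cos\theta,\sin\theta)$ and $n_\theta$. Expand functions as $u=\sum_ju_j(x)e^{ij\theta}$, and take $L^2$ norms with respect to $dx$ and $dx\,d\theta/2\pi$. The next lemma is a version of the coefficient estimate of \cite{O}, which rests on the Cauchy--Riemann identities of \cite{FM}. We include its proof.

\begin{lemma}\label{lm:energy}
Let $u$ be a real Lipschitz function on $P\times\Sone$ such that $u(x,\sigma_l\theta)=u(x,\theta)$ for $x\in e_l$ and $1\le l\le k$. Then
$$
\Vert\nabla u_0\Vert^2\le4\Vert Xu\Vert\,\Vert Yu\Vert\,.
$$
\end{lemma}

\begin{proof}
On $e_l$ the function $e^{ij\theta_l}u_j$ is real. By Stokes' formula,
$$
\Vert\partial u_j\Vert^2-\Vert\bar\partial u_j\Vert^2=\frac12\int_{\partial P}\operatorname{Im}(\bar u_j\,du_j)=0\,.
$$
We also have $(Xu)_{j+1}=\partial u_j+\bar\partial u_{j+2}$ and $(Yu)_{j+1}=i(\partial u_j-\bar\partial u_{j+2})$. Hence
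$$
\Vert\partial u_j\Vert^2-\Vert\partial u_{j+2}\Vert^2\le\Vert(Xu)_{j+1}\Vert\,\Vert(Yu)_{j+1}\Vert\,.
$$
Sum over $j=0,2,4,\dots$, and use $\Vert\partial u_j\Vert\to0$ and $|\nabla u_0|=2|\partial u_0|$.
\end{proof}

\subsection{The mean width of a strip}
Let $d(v)$ be the distance from the base point of $v$ to $\Sigma$.

\begin{lemma}\label{lm:clear}
For $R>0$ and $0<\delta\le\delta_0$,
$$
p(\delta):=\lambda\{v:\ d(\varphi_tv)\ge\delta\text{ for all }|t|\le R\}\lesssim\frac{\log(1/\delta)}{\delta R}\,.
$$
\end{lemma}

\begin{proof}
For $0\le t\le R$ let $d_t(v)$ be the minimum of $d(\varphi_sv)$ over $|s-t|\le R$, with the value $0$ if the trajectory hits a vertex during that interval. This function is continuous. Where it is positive, unfolding shows that it is locally $1$-Lipschitz in the position and $2R$-Lipschitz in the direction. So it is a Lipschitz function on $P\times\Sone$, and it has the symmetry required in Lemma~\ref{lm:energy}.

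Let $\zeta$ be the continuous function equal to $0$ on $[0,\delta/2]$, equal to $1$ on $[\delta,\infty)$, and affine in between. Put
$$
g=\zeta\circ d_0\,,\qquad u=\frac1R\int_0^R\zeta\circ d_t\,dt\,.
$$
Almost everywhere $\zeta\circ d_t=g\circ\varphi_t$, hence $Xu=(g\circ\varphi_R-g)/R$. It follows that
$$
\int u\,d\lambda\ge p(\delta)\,,\qquad \Vert Xu\Vert\lesssim\frac{\sqrt{p(\delta/2)}}{R}\,,\qquad \Vert Yu\Vert\lesssim\frac{\sqrt{p(\delta/2)}}{\delta}\,.
$$
Since $d_t\le d$, the function $u_0$ vanishes within $\delta/2$ of $p_0$. In polar coordinates at $p_0$, for $r\le\delta_0$,
$$
|u_0(r,\vartheta)|^2\le\log\frac{2\delta_0}{\delta}\int_0^{\delta_0}|\partial_\rho u_0(\rho,\vartheta)|^2\,\rho\,d\rho\,.
$$
With the Poincar\'e inequality on $P$, this gives $\Vert u_0\Vert^2\lesssim\log(1/\delta)\Vert\nabla u_0\Vert^2$. By Lemma~\ref{lm:energy},
$$
p(\delta)^2\lesssim\frac{\log(1/\delta)}{\delta R}\,p(\delta/2)\,.
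$$
The function $q(\delta)=\delta R\,p(\delta)/\log(1/\delta)$ is bounded on $(0,\delta_0]$ and satisfies $q(\delta)^2\lesssim q(\delta/2)$. Taking suprema, we obtain $q\lesssim1$.
\end{proof}

Let $v$ be a non-singular unit vector on $M$. Define $\ell_R(v)$ as the supremum of the $y\in[0,\delta_0]$ for which there is an orientation-preserving isometric immersion of $[0,R]\times[0,y]$ into $M\setminus\Sigma$ sending $(t,0)$ to the base point of $\varphi_tv$. This is the width of the free strip on the left of the trajectory.

If $\ell_R(v)<\delta_0$, the limit rectangle has a vertex on its upper side. Hence, for some $t\in[0,R]$, the left perpendicular to $\varphi_tv$ reaches a vertex at distance $\ell_R(v)$. This segment is radial in a cone, so it lies in a single copy of $P$.

\begin{lemma}\label{lm:width}
For $R\ge2$ we have $\int\ell_R\,d\lambda\lesssim(\log R)^2/R$. The same holds for the strip on the right.
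\end{lemma}

\begin{proof}
Suppose that $\ell_R(v)>2\delta$, and move $\varphi_{R/2}v$ a distance $\delta$ to its left by parallel transport. The resulting trajectory stays at distance at least $\delta$ from $\Sigma$ for $|t|\le R/4$. The transport preserves $\lambda$, since it is conjugate to the geodesic flow by a rotation of the fibers. By Lemma~\ref{lm:clear},
$$
\lambda\{\ell_R>2\delta\}\lesssim\min\Bigl\{1,\frac{\log(1/\delta)}{\delta R}\Bigr\}\,.
$$
Now integrate in $\delta$. The right side is treated in the same way.
\end{proof}

\section{Proofs of main theorems}\label{proofs}

Throughout this section $\chi_r=\frac1{2r}\one_{[-r,r]}$, regarded as a function on $\Sone$.

\subsection{Absolute continuity}
We thicken the chords to tubes and expand an $L^2$ norm into pairwise overlaps, as in A.~C\'ordoba's argument for the Kakeya maximal function \cite{C}.

\begin{proof}[Proof of Theorem \ref{main}]
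Let $S=\sum_i\Vert b_i\Vert^2_{H^{1/2}}$. Fix an open set $U\subset P$ at distance $\rho_0>0$ from $\partial P$, and let $K=4/\rho_0$. For $\delta<\rho_0$ and $r\le1/2$ put
$$
w_c(x)=\frac{\operatorname{length}(c\cap B(x,\delta))}{\pi\delta^2}\,,\qquad
h_{\delta,r}(x,\theta)=\int w_c(x)\,\chi_r(\theta-\theta(c))\,d\mu(c)\,.
$$
Then $h_{\delta,r}\,dx\,d\theta$ converges weakly to $\tilde\mu$ as $\delta,r\to0$. Moreover
\begin{equation}\label{eq:square}
\int_{U\times\Sone}h_{\delta,r}^2\,dx\,d\theta\le\frac1{2r}\iint_{|\phi|\le2r}W(c,c')\,d\mu\,d\mu\,,
\end{equation}
where $W(c,c')=\int_Uw_cw_{c'}\,dx$. The function $w_c$ is at most $1/\delta$ and is supported within $\delta$ of $c$. Therefore
$$
W(c,c')\lesssim\min\{1/|\sin\phi|,\ 1/\delta\}\,,
$$
and $W(c,c')=0$ unless some $x\in U$ is within $\delta$ of both chords. Fix $\epsilon\in(0,K)$ and split the right side of \eqref{eq:square} into three parts.

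\emph{Pairs with $|\phi|>K\delta$.} If $W\ne0$, the lines of the two chords meet within distance $\pi\delta/|\phi|<\rho_0$ of $x$. The disc $B(x,\rho_0)$ lies in the interior of $P$, so the chords themselves cross. By Lemma~\ref{lm:bilinear}, this part is
$$
\lesssim\frac1r\int_0^{2r}\frac{\kappa(\phi)}{\sin\phi}\,d\phi\lesssim S\,.
$$

\emph{Pairs with $\epsilon\delta\le|\phi|\le K\delta$.} This part is $\lesssim(\mu\times\mu)(\Nb_\delta)/(r\delta)$. By Lemma~\ref{lm:parallel} it tends to $0$ with $\delta$.

\emph{Pairs with $|\phi|<\epsilon\delta$.} Their measure is at most $2\epsilon\delta\Vert b\Vert_{L^2}^2$, so this part is $\lesssim\epsilon S/r$.

Let $\delta\to0$ and then $\epsilon\to0$. We obtain
$$
\limsup_{\delta\to0}\int_{U\times\Sone}h_{\delta,r}^2\,dx\,d\theta\lesssim S\,,
$$
with a constant independent of $r$ and $U$. By weak compactness, $\tilde\mu$ has a square-integrable density over the interior of $P$. It gives no mass to $\partial P\times\Sone$, since a chord meets $\partial P$ in two points. Thus $\tilde\mu\ll\lambda$ and $\mu\ll m$. If the flow is ergodic, the invariant density is constant and $\mu=m$.
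\end{proof}

\begin{proof}[Proof of Corollary \ref{orbits}]
By Lemma~\ref{lm:tight} the sequence $\mu_N$ is tight and its limit points are invariant. By Theorem~\ref{main} they all equal $m$.
\end{proof}

\begin{remark}
Write $\tilde\mu=h\,dx\,d\theta$. Parametrizing a crossing pair by its crossing point gives
$$
\kappa(\phi)=\sin\phi\int h(x,\theta)\,h(x,\theta+\phi)\,dx\,d\theta\,.
$$
Letting $\phi\to0$ in \eqref{eq:kappa}, we find the exact formula
$$
\int_{P\times\Sone}h^2\,dx\,d\theta=\sum_{i<j}\int_{\Sone}a_i\,\frac{da_j}{d\theta}\,d\theta\,.
$$
For $h=1$ this is the formula for the area of $P$ in terms of its edge vectors. The right side is a pairing between $H^{1/2}$ and $H^{-1/2}$, which explains the hypothesis of Theorem~\ref{main}.
\end{remark}

\subsection{The stream function}
In \cite{F} and \cite{AF}, a closed current with zero periods is controlled through its primitive. Here the periods of $\mu_N-m$ are small. Its primitive is then almost invariant and almost zero at the vertices, and positivity of $\mu_N$ makes it Lipschitz from one side.

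Fix an orbit segment as in Theorem~\ref{maindev}. Let $\nu=\mu_N-m$ and $\eta=D_N^{1/2}\le1$, and define
$$
\psi(x,\theta)=\int\chi_\eta(\theta-\theta(c))\,\bigl(L_c(x)-L_c(p_0)\bigr)\,d\nu(c)\,,\qquad(x,\theta)\in P\times\Sone\,.
$$

\begin{lemma}\label{lm:psi}
The function $\psi$ has the following properties.
\begin{enumerate}
\item We have $|\psi|\lesssim1$, and $|\psi(p,\theta)|\lesssim\eta$ at every vertex $p$.
\item For all but finitely many $x\in e_i$, we have $|\psi(x,\theta)+\psi(x,\sigma_i\theta)|\lesssim\eta$.
\item The oscillation of $\psi(\cdot,\theta(c))$ on a chord $c$ is at most $E(c)$, where $\int E\,dm\lesssim\eta$.
\item If $y>0$ and the segment from $x$ to $x'=x+yn_\theta$ lies in $P$, then $\psi(x,\theta)-\psi(x',\theta)\le y/(2|\partial P|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the definition of the discrepancy,
\begin{equation}\label{eq:disc}
|\chi_\eta*\beta_i^\nu|\le\frac{D_N}{2\eta}\le\eta\,,\qquad \frac{\sup\chi_\eta}{N}\le\eta\,.
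\end{equation}
The measures $\beta_i^m$ have bounded densities, so $\chi_\eta*\beta_i^{\mu_N}\lesssim1$ and $|\psi|\lesssim1$.

For an interval $J\subset e_i$ let $g_J(\theta)=\int\chi_\eta(\theta-\theta(c))\one[\alpha(c)\in J]\,d\nu(c)$. The measure $m$ is invariant, and $\mu_N$ is invariant up to its two end terms. Hence
$$
\int\chi_\eta(\theta-\theta(c))\one[\omega(c)\in J]\,d\nu(c)=g_J(\sigma_i\theta)+O(\eta)\,.
$$
Suppose that the endpoints of $J$ are not collision points of the orbit segment. By \eqref{eq:L}, the increment of $\psi(\cdot,\theta)$ along $J$ is
$$
g_J(\sigma_i\theta)-g_J(\theta)+O(\eta)\,.
$$
For $J=e_i$ this is $O(\eta)$ by \eqref{eq:disc}. As $\psi(p_0,\cdot)=0$, we get (1). For general $J$ the main term is odd under $\sigma_i$, and (2) follows by taking $J$ to start at a vertex.

The function $L_{c'}$ is constant on $c$ unless $c'$ meets $c$. So (3) holds with
$$
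E(c)=\int\chi_\eta(\theta(c)-\theta(c'))\,\one[c\cap c'\ne\emptyset]\,d(\mu_N+m)(c')\,.
$$
Indeed, the chords of direction $\theta$ which meet $c'$ have total transverse width at most $\operatorname{diam}(P)\,|\sin(\theta-\theta(c'))|$, and this gives $\int E\,dm\lesssim\eta$.

Finally, if $|\theta-\theta(c)|\le\eta<\pi/2$, the segment from $x$ to $x'$ can cross $c$ only from right to left. Thus $L_c(x)\le L_c(x')$, and the contribution of $\mu_N$ to $\psi(x,\theta)-\psi(x',\theta)$ is not positive. The contribution of $-m$ is at most $y/(2|\partial P|)$.
\end{proof}

\begin{lemma}\label{lm:small}
Let $\Psi(c)=\psi(\alpha(c),\theta(c))$. Then $\int|\Psi|\,dm\lesssim\eta^{1/2}\log(e/\eta)$.
\end{lemma}

\begin{proof}
Let $R\ge2$. A trajectory of length $R+1$ meets at most $n$ chords, with $n\lesssim R$. Put
$$
\mathcal E(c)=\sum_{l=0}^{n}\bigl(E(F^lc)+\eta\bigr)\,,\qquad\text{so that}\quad\int\mathcal E\,dm\lesssim R\eta\,.
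$$
By (2) and (3) of Lemma~\ref{lm:psi}, for $m$-almost every $c$, every $l\le n$ and every $x\in F^lc$,
\begin{equation}\label{eq:transport}
\Psi(c)=(-1)^l\,\psi(x,\theta(F^lc))+O(\mathcal E(c))\,.
\end{equation}
Let $\hat c$ be the initial vector of $c$ in the copy $P^+$. We claim that, for every $t\in[0,1]$,
\begin{equation}\label{eq:upper}
\Psi(c)\le C\bigl(\ell_R(\varphi_t\hat c)+\mathcal E(c)\bigr)\,,
\end{equation}
where $C$ depends only on $P$.

Put $y=\ell_R(\varphi_t\hat c)$. If $y=\delta_0$, the claim holds because $\psi$ is bounded. Otherwise some point $x\in F^lc$, with $l\le n$, has a vertex $p$ at distance $y$ on its left perpendicular in $M$. Let $\theta=\theta(F^lc)$. If $l$ is even, the lifted chord lies in $P^+$ and $p=x+yn_\theta$. If $l$ is odd, it lies in $P^-$ and $p=x-yn_\theta$. In both cases (1) and (4) of Lemma~\ref{lm:psi} show that $(-1)^l\psi(x,\theta)$ is at most a constant times $y+\eta$. With \eqref{eq:transport}, this proves \eqref{eq:upper}. The strip on the right gives the same bound for $-\Psi(c)$.

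There are at most $n_0$ collisions in unit time, so the image of $dm\,dt$ under $(c,t)\mapsto\varphi_t\hat c$ is $\lesssim\lambda$. Integrating the two bounds and applying Lemma~\ref{lm:width}, we get
$$
\int|\Psi|\,dm\lesssim\frac{(\log R)^2}{R}+R\eta\,.
$$
Take $R=2\eta^{-1/2}\log(e/\eta)$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{maindev}]
Subtracting a constant and rescaling, we may assume that $\int f\,d\lambda=0$ and $\Vert f\Vert_{\rm Lip}\le1$. Then
$$
\frac1N\int_0^Tf(\varphi_tv)\,dt=\int f\,d\tilde\nu\,.
$$
Fix $c$ and $\theta$, and write $L=L_c-L_c(p_0)$. Apply the divergence theorem to $f(\cdot,\theta)\,n_\theta$, on the left component of $P\setminus c$ and on $P$. This gives
$$
\cos(\theta-\theta(c))\int_cf(x,\theta)\,|dx|=-\int_PL\,Yf\,dx-\sum_i\cos(\theta-\theta_i)\int_{e_i}Lf\,ds\,.
$$
Multiply by $\chi_\eta(\theta-\theta(c))$ and integrate with respect to $d\theta\,d\nu(c)$:
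$$
\int f\,d\tilde\nu=-\int_{P\times\Sone}\psi\,Yf\,dx\,d\theta-\sum_i\int_{e_i\times\Sone}\psi f\cos(\theta-\theta_i)\,ds\,d\theta+O(\eta)\,.
$$
By Lemma~\ref{lm:psi}(3), the first integral is $O\bigl(\int(|\Psi|+E)\,dm\bigr)$.

In the boundary integrals, $\cos(\theta-\theta_i)$ is even under $\sigma_i$, while $\psi$ is odd up to $O(\eta)$. Up to an error $O(\eta)$, we may thus restrict to $\theta_i<\theta<\theta_i+\pi$ and replace $f$ by
$$
f(x,\theta)-f(x,\sigma_i\theta)=O\bigl(\sin(\theta-\theta_i)\bigr)\,.
$$
This is exactly the weight of the measure $m$. Altogether
$$
\left|\int f\,d\tilde\nu\right|\lesssim\int|\Psi|\,dm+\eta\,,
$$
and the theorem follows from Lemma~\ref{lm:small}, since $\eta=D_N^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintri}]
The composition $\sigma_3\sigma_2$ is the rotation by $-2\gamma$.

(1) The condition is clearly necessary. Assume that it holds, and pass to a subsequence along which $\beta_i^{\mu_N}\to\beta_i$ for $i=1,2,3$. Then $\beta_1=z\beta_1^m$ for some $z\ge0$. Put
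$$
B_i=\beta_i-(\sigma_i)_*\beta_i-zA_i^m\,.
$$
We have $B_1=0$ and $B_2=-B_3$. Hence $B_2$ is odd under both $\sigma_2$ and $\sigma_3$. It is therefore invariant under an irrational rotation and has total mass $0$, so $B_2=B_3=0$.

It follows that $\beta_i=z\beta_i^m$, except possibly for atoms at the two directions parallel to $e_i$. A chord which leaves $e_2$ ends on $e_1$ or $e_3$, so
$$
\beta_2\le(\sigma_1)_*\beta_1+(\sigma_3)_*\beta_3\,.
$$
The right side has no atom parallel to $e_2$. Thus $\beta_2$ has no atoms, and likewise $\beta_3$ has none. Comparing total masses gives $z=1$.

We have shown that $\beta_i^{\mu_N}\to\beta_i^m$ along the full sequence. The limits have no atoms, so $D_N\to0$. By Lemma~\ref{lm:tight} the sequence $\mu_N$ is tight. By Theorem~\ref{maindev}, for each limit point $\mu$ the measure $\tilde\mu$ is a multiple of $\lambda$. Hence $\mu=m$.

(2) Now let $B_i=A_i^{\mu_N}-A_i^m$, and allow constants to depend on $\tau$. Note that $1/N\lesssim D_{N,1}$. Each $B_i$ is odd under $\sigma_i$, and $B_1+B_2+B_3=O(1/N)$ in total variation. Hence
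$$
(\sigma_3\sigma_2)_*B_2-B_2=B_1+(\sigma_3)_*B_1+O(1/N)\,.
$$
Integration by parts gives $|\hat B_1(j)|\lesssim|j|D_{N,1}$. Therefore $|\hat B_2(j)|\lesssim|j|^{1+\tau}D_{N,1}$ for $j\ne0$, while $\hat B_2(0)=0$.

Given an arc $I$ and $0<\epsilon\le1$, mollify at scale $\epsilon$ the indicator of at most two arcs to obtain a smooth function $0\le g\le\one_I$, supported in $(\theta_2,\theta_2+\pi)$, such that
$$
\int g\,d\beta_2^m\ge\beta_2^m(I)-O(\epsilon)\,,\qquad\sum_j|j|^{1+\tau}|\hat g(j)|\lesssim\epsilon^{-1-\tau}\,.
$$
On the support of $g$ we have $B_2=\beta_2^{\mu_N}-\beta_2^m$. Consequently
$$
\beta_2^{\mu_N}(I)\ge\beta_2^m(I)-O\bigl(\epsilon+\epsilon^{-1-\tau}D_{N,1}\bigr)\,.
$$
The same lower bound holds on the other two sides. Both families of angle laws have total mass $1$, and the complement of an arc is an arc, so the matching upper bounds follow. Take $\epsilon=D_{N,1}^{1/(2+\tau)}$.
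\end{proof}

\end{document}
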